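\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Minimal hypersurfaces]{On Minimal Hypersurfaces with Zero
Gauss-Kronecker Curvature: A Short Proof of the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Savas-Halilaj: a minimal hypersurface
with zero Gauss-Kronecker curvature in a $4$-dimensional space form is
totally geodesic or is locally the polar map of a branched minimal surface.
The nullity distribution is extended across the totally geodesic points by
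complexifying its leaves and applying Hurwitz's theorem. We also recover the
classification of the complete examples with scalar curvature bounded from
below.
\end{abstract}

\maketitle

\section{Introduction}

The Gauss parametrization of M. Dajczer and D. Gromoll \cite{DG} recovers a
hypersurface of a space form from its Gauss image, provided that the Gauss
map has constant rank. Let $\Q_c^4$ stand for $\R^4$, $\Sp^4$ or $\Hy^4$,
according as $c=0$, $1$ or $-1$. A minimal hypersurface of $\Q_c^4$ with zero
Gauss-Kronecker curvature has principal curvatures $\lambda,0,-\lambda$, so
the rank drops exactly at the totally geodesic points. For compact
hypersurfaces of $\Sp^4$ these points were handled by J. Ramanathan
\cite{Ra}. The general result is due to A. Savas-Halilaj
\cite[Theorem 1.1]{SH}. Throughout, manifolds are connected.

\begin{theorem}\label{local}
Suppose that $f:M^3\to\Q_c^4$ is a minimal isometric immersion of an oriented
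Riemannian manifold, that its Gauss-Kronecker curvature is zero, and that it
is not totally geodesic. Then every point of $M^3$ has a neighborhood on
which $f=\Psi\circ T$, where $\Psi$ is a polar map of a branched minimal
surface and $T$ is a diffeomorphism onto an open subset of the domain of
$\Psi$.
\end{theorem}

\noindent Polar maps are recalled in Section 3.

The difficulty is to extend the kernel of the shape operator, as a smooth
line field, across the set of totally geodesic points. In \cite{SH} this set
is stratified by {\L}ojasiewicz's theorem, and separate arguments exclude
pieces of dimension $3$, $2$ and $0$. The line field is extended continuously
over the remaining curves and is shown to be a harmonic section of the unit
tangent bundle. Its regularity then comes from M. Meier's theorem \cite{Me}
on removable sets of capacity zero, and a last argument excludes singular
points of the curves. The later work of Dajczer, Kasioumis, Savas-Halilaj and
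Vlachos \cite{DKSV1,DKSV2,DKSV3} in arbitrary codimension follows the same
scheme, and we know of no other proof.

We replace all these steps by one lemma on degenerate Hessians, and never
examine the structure of the totally geodesic set. After complexification,
the kernel is spanned by a holomorphic vector field which vanishes at most
on a curve and has no zeros along the generic nullity lines. By Hurwitz's
theorem it turns out to have no zeros at all. The statement of the lemma is
essentially the three-dimensional case of a theorem on affine fibrations
which M. Ruzhansky obtained in the theory of Fourier integral operators; see
\cite{Ru1} and \cite[Theorem 2.1 and Corollary 2.2]{Ru2}. The idea of
confining limits of fibers to the singular set also appears there. We prove
the lemma directly, and our contribution is its use in the present problem.
The rest of Theorem \ref{local} follows from one computation, valid for all
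three values of $c$.

Complete hypersurfaces without totally geodesic points were studied by
T. Hasanis, A. Savas-Halilaj and T. Vlachos \cite{HSV1,HSV2,HSV3}. As a
supplement, we combine the lemma with their method to prove
\cite[Theorem 1.2]{SH} as well.

\begin{theorem}\label{global}
In the situation of Theorem \ref{local}, let $M^3$ be complete with scalar
curvature bounded from below.
\begin{enumerate}
\item[$a)$] If $c=0$, then $f(M^3)$ is the product of $\R$ with a complete
minimal surface of $\R^3$.
\item[$b)$] If $c=1$, then $f(M^3)$ is the image of the polar map of a
branched superminimal surface in $\Sp^4$.
\item[$c)$] If $c=-1$, then $f(M^3)$ is the hyperbolic cylinder over a
complete minimal surface of a horosphere or of an equidistant hypersurface.
\end{enumerate}
\end{theorem}

Section 2 lists the textbook facts on holomorphic functions that we need,
and Section 3 contains the definitions. The nullity distribution is extended
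in Section 4. Theorem \ref{local} is proved in Section 5 and Theorem
\ref{global} in Section 6.

\section{Holomorphic functions}

Dimensions in this section are complex. For the first three facts see
\cite[Chapters II and III]{GR}. The fourth is Hurwitz's theorem.

\begin{enumerate}
\item[(H1)] The zero set of a holomorphic function on an open subset of
$\C^3$ has dimension at least $2$ at each of its points.
\item[(H2)] The germs of holomorphic functions at $0\in\C^3$ form a unique
factorization domain. If finitely many germs have greatest common divisor
$1$, then their common zero set in a small ball about $0$ has dimension at
most $1$.
\item[(H3)] The germ of an analytic set has finitely many irreducible
components. In particular, if its dimension is at most $1$, it contains only
finitely many germs of lines.
\item[(H4)] A uniform limit of nowhere zero holomorphic functions on a disc
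in $\C$ is either nowhere zero or identically zero.
\end{enumerate}

\section{Gauss parametrization}

Let $\mathbb{E}$ be $\R^4$, $\R^5$ or the Minkowski space $\R^5_1$, according
as $c=0$, $1$ or $-1$, so that $\Q_c^4\subset\mathbb{E}$ in the usual way.
The quadric $\Sigma=\{y\in\mathbb{E}:\la y,y\ra=1\}$ is then $\Sp^3$, $\Sp^4$
or the de Sitter space $\Sp^4_1$.

A \textit{branched minimal surface} is a smooth weakly conformal map
$g:L\to\Sigma$ of a Riemann surface which is a spacelike immersion with zero
mean curvature away from isolated \textit{branch points}. In a complex
coordinate centered at a branch point,
\begin{equation}\label{branch}
g(z)=g(0)+\operatorname{Re}(az^{m+1})+O(|z|^{m+2}),\qquad m\geq1,
\end{equation}
where $\operatorname{Re}a$ and $\operatorname{Im}a$ are orthogonal spacelike
vectors of the same positive length. To define the normal bundle one needs
the tangent planes of $g$ to extend to a smooth field $\Pi$ of spacelike
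planes on $L$. We shall check this directly for the surfaces that we
construct.

On the $3$-manifold
\[
\mathcal{N}(g)=\{(z,w)\in L\times\Q_c^4:\ w\perp g(z),\ w\perp\Pi(z)\}
\]
the \textit{polar map} $\Psi:\mathcal{N}(g)\to\Q^4_c$ is defined, as in
\cite{DG} and \cite[Section 4]{SH}, by
\[
\Psi(z,w)=\gamma(z)g(z)+dg(\nabla\gamma)(z)+w .
\]
Here $\gamma=0$ if $c=\pm1$. If $c=0$, then $\gamma$ is a smooth function on
$L$ such that $\Delta\gamma+2\gamma=0$ away from the branch points and
$dg(\nabla\gamma)$ extends smoothly to $L$. The gradient and the Laplacian
are those of the metric induced by $g$.

Two further notions occur in Theorem \ref{global}. A branched minimal surface
in $\Sp^4$ is \textit{superminimal} if its ellipses of curvature are circles
or points. Next, let $Q^3\subset\Hy^4$ be a horosphere or an equidistant
hypersurface, possibly totally geodesic, with unit normal $\eta$. The
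\textit{hyperbolic cylinder} over a surface $h:L\to Q^3$ is the map
$(z,t)\mapsto\cosh t\,h(z)+\sinh t\,\eta(h(z))$.

\section{The nullity distribution}

\begin{lemma}\label{hessian}
Let $\psi$ be real analytic on a ball about $0\in\R^3$, and suppose that the
maximal rank of its Hessian matrix $H$ is $2$. Then near $0$ there is a
nowhere zero real analytic vector field with values in $\ker H$.
\end{lemma}

\begin{proof}
Extend $\psi$ holomorphically to a small ball $B\subset\C^3$ about $0$. Then
$\det H=0$ on $B$, and the set $U\subset B$ where $H$ has rank $2$ is open
and dense. Take a column of the adjugate of $H$ which is not identically
zero, and divide it by the greatest common divisor of its entries at $0$.
After shrinking $B$, we obtain by (H2) a holomorphic vector field $X$ on $B$
such that
\[
HX=0\qquad\text{and}\qquad\dim Z\leq1,\quad\text{where } Z=\{X=0\}.
\]
On $U$ the field $X$ is a section of the holomorphic line bundle $\ker H$,
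so (H1) gives $Z\cap U=\emptyset$. It is enough to show that $X(0)\neq0$.
Indeed, $H$ is real on $\R^3$, so $\operatorname{Re}X$ or
$\operatorname{Im}X$ is then the required field.

We first show that a nullity line which meets $U$ stays in $U$. This is the
holomorphic version of a classical fact (cf. \cite{HN,Fe}). Differentiating
$HX=0$ in a direction $Y$ gives $(D_YH)X+HD_YX=0$. Multiplying by the
transpose of $X$, we get $D^3\psi(X,X,Y)=0$ for every $Y$, that is,
$(D_XH)X=0$. Hence $HD_XX=0$. So $D_XX$ is proportional to $X$ on $U$, and
the integral curves of $X$ in $U$ are open pieces of complex lines. Thus, for
$x\in U$,
\begin{equation}\label{line}
H\big(x+tX(x)\big)X(x)=0
\end{equation}
for small $t\in\C$. By the identity theorem, \eqref{line} holds on the whole
disc of those $t$ for which $x+tX(x)\in B$. Integrating in $t$ gives
$\nabla\psi(x+tX(x))=\nabla\psi(x)$, and differentiating this in $x$ gives
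\[
H\big(x+tX(x)\big)\big(I+t\,DX(x)\big)=H(x).
\]
Therefore $x+tX(x)\in U$, and by \eqref{line} the kernel of $H$ at this point
is spanned by $X(x)$. Setting $v=X(x)/|X(x)|$, we conclude that
\begin{equation}\label{free}
X(x+tv)=\varphi(t)\,v\qquad\text{whenever }x+tv\in B,
\end{equation}
where $\varphi$ is holomorphic and nowhere zero.

Suppose now that $X(0)=0$. By (H3), only finitely many lines through $0$ lie
in $Z$ near $0$. Choose a linear form $\ell$ on $\C^3$ whose kernel contains
none of them. By (H1), the function $\ell(X)$ has zeros outside $Z$
arbitrarily close to $0$. Since $U$ is dense, there are points $x_n\in U$
with $x_n\to0$ such that the unit vectors $v_n=X(x_n)/|X(x_n)|$ converge to a
unit vector $v\in\ker\ell$. On a fixed small disc about $t=0$, the
corresponding functions $\varphi_n$ in \eqref{free} converge uniformly to a
function $\varphi$ with $X(tv)=\varphi(t)v$. Since $\varphi(0)=0$, (H4) gives
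$\varphi\equiv0$. So the line $\C v\subset\ker\ell$ lies in $Z$ near $0$,
contrary to the choice of $\ell$.
\end{proof}

From now on $f$ is as in Theorem \ref{local}. Let $\xi:M^3\to\Sigma$ be its
unit normal and $A$ its shape operator, so that $d\xi=-df\circ A$. The
eigenvalues of $A$ are $\lambda,0,-\lambda$ with $\lambda\geq0$. Minimal
hypersurfaces of $\Q_c^4$ are real analytic, being locally graphs of
solutions of an analytic elliptic equation \cite{Mo}. Hence the set
$M_*=\{A\neq0\}$, on which $A$ has rank $2$, is open and dense.

\begin{proposition}\label{extension}
Near any point $p\in M^3$ there is a real analytic unit vector field $e$
with $Ae=0$.
\end{proposition}

\begin{proof}
After an isometry of $\Q_c^4$, there are analytic coordinates $x\in\R^3$
centered at $p$ in which
\[
f=(x,\psi(x))\quad\text{if }c=0,\qquad
f=\rho(x)\,(1,x,\psi(x))\quad\text{if }c=\pm1,
\]
with $\rho>0$. Put $\rho=1$ if $c=0$, and let $\varepsilon$ be the last
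coordinate vector of $\mathbb{E}$. The normal $\xi$ is orthogonal to the
vectors $f_{x_j}$, and also to $f$ if $c\neq0$. Together with $\varepsilon$
these vectors span $\mathbb{E}$. Consequently $\la\varepsilon,\xi\ra\neq0$
and
\[
\la A\partial_j,\partial_k\ra=\la f_{x_jx_k},\xi\ra
=\rho\,\la\varepsilon,\xi\ra\,\psi_{x_jx_k}.
\]
So $A$ and the Hessian of $\psi$ have the same kernel. Apply Lemma
\ref{hessian} and normalize.
\end{proof}

\section{Proof of Theorem \ref{local}}

Let $e$ be given by Proposition \ref{extension} near $p\in M^3$. Choose an
analytic flow box $L\times(-\delta,\delta)$ around $p$, where $L$ is a disc
and $e=\partial_t$. Write $f^t=f(\cdot,t)$ and $\eta=\partial_tf=df(e)$.
Since $Ae=0$, neither $\xi$ nor $\la f,\xi\ra$ depends on $t$. We may
therefore define
\[
g=\xi:L\to\Sigma,\qquad\gamma=\la f,\xi\ra:L\to\R .
\]
Note that $\gamma=0$ if $c\neq0$. As $\la df,\xi\ra=0$, we have for every $t$
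\begin{equation}\label{dgamma}
d\gamma=\la f^t,dg\ra .
\end{equation}

\noindent\textit{Conformality.} Fix $t$. For $X$ tangent to $L\times\{t\}$,
let $\hat X$ be its component in $e^\perp$. Then
$h_t(X,Y)=\la\hat X,\hat Y\ra$ is an analytic Riemannian metric on $L$, and
$dg(X)=-df(A\hat X)$. Since $A^2=\lambda^2I$ on $e^\perp$,
\begin{equation}\label{forms}
\la dg(X),dg(Y)\ra=\lambda^2h_t(X,Y),\qquad
\la df^t(X),dg(Y)\ra=-\la\hat X,A\hat Y\ra .
\end{equation}
Give $L$ the conformal structure of $h_0$. Then $g$ is weakly conformal, and
it is a spacelike immersion on the dense open set $L_*=\{dg\neq0\}$. There
its tangent plane is $\Pi=df(e^\perp)$. This field of spacelike planes is
smooth on the whole flow box. It is independent of $t$ over $L_*$, hence over
$L$, and so it extends the tangent planes of $g$ smoothly to $L$.

\medskip
\noindent\textit{Minimality.} We work on $L_*$ with the metric induced by
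$g$. Since $A$ is traceless on $e^\perp$, \eqref{forms} shows that the
bilinear form $\la df^t,dg\ra$ is traceless. Taking the divergence of
\eqref{dgamma}, we get $\Delta\gamma=\la f^t,\Delta g\ra$. The mean curvature
vector of $g$ in $\Sigma$ is $\mathcal{H}=\frac12\Delta g+g$, so
\begin{equation}\label{mean}
\Delta\gamma+2\gamma=2\la f^t,\mathcal{H}\ra .
\end{equation}
Only $f^t$ depends on $t$ here, and differentiation gives
$\mathcal{H}\perp\eta$. If $c\neq0$, then \eqref{mean} also gives
$\mathcal{H}\perp f$. Moreover, $\mathcal{H}$ is orthogonal to $g=\xi$ and to
$\Pi$. Thus it is orthogonal to all of $\mathbb{E}$, and
\[
\mathcal{H}=0,\qquad\Delta\gamma+2\gamma=0 .
\]

\noindent\textit{Branch points.} Let $z$ be an isothermal coordinate for
$h_0$ centered at a point of $L\setminus L_*$. It is real analytic, because
$h_0$ is. The equation $\mathcal{H}=0$ reads
$g_{z\bar z}=-\la g_z,g_{\bar z}\ra g$, and in this form it extends by
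continuity across $L\setminus L_*$. Let $P$ be the lowest nonzero homogeneous
term in the Taylor series of $g_z$, and let $m\geq1$ be its degree. Since
$g_{z\bar z}=O(|z|^{2m})$, we have $P_{\bar z}=0$. Hence
\[
g_z=bz^m+O(|z|^{m+1}),\qquad b\neq0 .
\]
As $g_z$ is an isotropic vector of $\Pi\otimes\C$, the limit $b$ of $g_z/z^m$
is an isotropic vector of $\Pi(0)\otimes\C$. The plane $\Pi(0)$ is spacelike,
so integration gives \eqref{branch} with $a=2b/(m+1)$. Thus $g$ is a branched
minimal surface.

\medskip
\noindent\textit{The polar map.} By \eqref{dgamma}, $dg(\nabla\gamma)$ is the
orthogonal projection of $f^t$ to $\Pi$. In particular it extends smoothly to
$L$, and $g$ and $\gamma$ define a polar map $\Psi$. Let $f^\perp$ be the
component of $f$ orthogonal to $g$ and $\Pi$; it equals $f$ if $c\neq0$. Then
\[
f=\gamma g+dg(\nabla\gamma)+f^\perp=\Psi\circ T,\qquad
T(z,t)=\big(z,f^\perp(z,t)\big)\in\mathcal{N}(g).
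\]
Since $f$ is an immersion, so is $T$. Being an immersion between
$3$-manifolds, $T$ maps a neighborhood of $p$ diffeomorphically onto an open
set. \qed

\section{Proof of Theorem \ref{global}}

Passing to the universal cover changes neither the hypotheses nor $f(M^3)$,
so we assume that $M^3$ is simply connected. The local fields of Proposition
\ref{extension} are unique up to sign, because $M_*$ is dense. Hence they
yield a global unit field $e$ with $Ae=0$. We regard the oriented plane
bundle $e^\perp$ as a complex line bundle. The next lemma is
\cite[(5.2) and Lemma 5.1]{SH} in complex notation, and goes back to
\cite{HSV1,HSV2,HSV3}.

\begin{lemma}\label{mu}
We have $\nabla_ee=0$, and there is a harmonic function $\mu:M^3\to\C$ such
that, for all $X\in e^\perp$,
\begin{equation}\label{structure}
\nabla_Xe=-\mu X,\qquad d\mu(e)=\mu^2+c,\qquad d\mu(iX)=i\,d\mu(X).
\end{equation}
\end{lemma}

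\begin{proof}
The Codazzi equation gives $(\nabla_eA)X=-A\nabla_Xe$ for all $X\in TM^3$.
So the symmetric operator $\nabla_eA$ takes values in $e^\perp$ and therefore
annihilates $e$. This gives $\nabla_ee=0$ on $M_*$. On $e^\perp$, both $A$
and $\nabla_eA$ are symmetric and traceless, that is, conjugate linear. Hence
$X\mapsto\nabla_Xe$ is complex linear on $e^\perp$ over $M_*$. Both
conclusions extend to $M^3$ by continuity, and the second defines $\mu$.

The connection induced on $e^\perp$ is complex linear. For sections $X,Y$ of
$e^\perp$, the definition of the curvature tensor therefore gives
\[
R(X,e)e=\big(d\mu(e)-\mu^2\big)X,\qquad R(X,Y)e=d\mu(Y)X-d\mu(X)Y .
\]
By the Gauss equation these are $cX$ and $0$, which proves
\eqref{structure}.

Finally, take a unit section $X$ of $e^\perp$ whose covariant derivative in
$e^\perp$ vanishes at a given point, and put $Y=iX$. At that point
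$\nabla_XX=\nabla_YY=(\operatorname{Re}\mu)e$ and
$[X,Y]=2(\operatorname{Im}\mu)e$. By \eqref{structure} we have
$XX\mu+YY\mu=-i[X,Y]\mu$, and so
$\Delta\mu=e(e(\mu))-2\mu\,e(\mu)=0$.
\end{proof}

The scalar curvature of $M^3$ is $6c-|A|^2$ and its Ricci operator is
$2cI-A^2$, so the Ricci curvature is bounded from below. On such a complete
manifold the Omori-Yau principle \cite{Ya} holds: if $F$ is smooth and
bounded from below, there are points $x_k$ with $F(x_k)\to\inf F$,
$|\nabla F|(x_k)\to0$ and $\liminf\Delta F(x_k)\geq0$.

\begin{lemma}\label{segment}
Let $\zeta^2=-c$. Then $\mu$ takes its values in the segment
$[-\zeta,\zeta]\subset\C$.
\end{lemma}

\begin{proof}
Fix $a\in\C$ and put $F=(1+|\mu-a|^2)^{-1/2}$. By Lemma \ref{mu},
\[
3|\nabla F|^2-F\Delta F=\tfrac12F^4\Delta|\mu-a|^2
=F^4|d\mu|^2\geq\left(\frac{|\mu^2+c|}{1+|\mu-a|^2}\right)^2 .
\]
The last quotient thus tends to $0$ along the points $x_k$, so a subsequence
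of $\mu(x_k)$ tends to $\zeta$ or $-\zeta$. Since $F(x_k)\to\inf F$, it
follows that $\sup|\mu-a|\leq\max\{|\zeta-a|,|\zeta+a|\}$. Hence every closed
disc containing $\pm\zeta$ contains $\mu(M^3)$. The intersection of these
discs is $[-\zeta,\zeta]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Let $\Phi_t$ be the flow of $e$, which is complete, and let $\eta=df(e)$.
Since $\nabla_ee=0$ and $Ae=0$, the curve $t\mapsto f(\Phi_t(x))$ is the
geodesic of $\Q_c^4$ with initial velocity $\eta(x)$. Moreover,
$d\eta(X)=-df(\mu X)$ for $X\in e^\perp$.

\medskip
\noindent\textit{Euclidean and hyperbolic cases.} By Lemma \ref{segment},
$\mu$ is real and $\mu^2\leq-c$. So $\nabla e$ is symmetric, and $e$ is the
gradient of a function $s$. The flow identifies $M^3$ with $L\times\R$, where
$L=s^{-1}(0)$. Thus $L$ is a connected surface, and it is complete because it
is closed in $M^3$. By the last equation in \eqref{structure}, $\mu$ has a
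constant value $\mu_0$ on $L$. Hence $b=\eta+\mu_0f$ is a constant nonzero
vector along $L$.

If $c=0$, then $f(L)$ lies in a hyperplane $Q^3$ orthogonal to $b=\eta$. If
$c=-1$, it lies in $Q^3=\{y\in\Hy^4:\la y,b\ra=-\mu_0\}$. This is a
horosphere or an equidistant hypersurface, since $\la b,b\ra=1-\mu_0^2\geq0$.
In both cases $\eta$ is the unit normal of $Q^3$ along $L$, and
$f|_L:L\to Q^3$ has the traceless shape operator $A|_{e^\perp}$. This proves
$a)$ and $c)$.

\medskip
\noindent\textit{Spherical case.} Here
$f\circ\Phi_t=\cos t\,f+\sin t\,\eta$. So $\Phi_{2\pi}$ generates a group
$\Gamma$ of diffeomorphisms which preserve $f$, and these are isometries.
Let $W$ be an open set on which $f$ is injective. If $\tau\in\Gamma$ and
$W\cap\tau^{-1}(W)\neq\emptyset$, then $\tau$ is the identity on this open
set, hence everywhere. Thus $M^3\to M^3/\Gamma$ is a Riemannian covering. The
flow induces a circle action on $M^3/\Gamma$, which is free by the formula
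for $f\circ\Phi_t$. Its orbit space is an oriented surface $M^2$, and $\xi$
descends to a map $g:M^2\to\Sp^4$.

Locally $g$ is the branched minimal surface of Section 5. The local
conformal structures are compatible, since on a dense set they are induced by
$g$. The normal plane of $g$ has the orthonormal basis $f,\eta$, so $f$ maps
each orbit onto the unit circle of this plane. Hence
$f(M^3)=\Psi(\mathcal{N}(g))$.

By Lemma \ref{segment}, $\mu$ is purely imaginary. Then $d\mu(e)=\mu^2+1$ is
both imaginary and real, so $\mu=\pm i$. In the notation of Section 5, the
second fundamental form of $g$, evaluated on $(X,X)$, has components
$\la\hat X,A\hat X\ra$ and $\mp\la i\hat X,A\hat X\ra$ in the basis $f,\eta$.
Its length $\lambda|\hat X|^2$ depends only on the length of $X$. So the
ellipses of curvature of $g$ are circles, which proves $b)$.
\end{proof}

\end{document}
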